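\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\newcommand{\mm}{\mathrm{m}}

\begin{document}

\title[The difference Toda chain with Askey-Wilson boundaries]
{The difference Toda chain with Askey-Wilson boundary interactions
at one or both ends}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We diagonalize Ruijsenaars' open difference Toda chain with a four-parameter
boundary interaction of Askey-Wilson type at one end or at both ends, for all
nondegenerate real couplings that make the Hamiltonian self-adjoint. With one
boundary, the Plancherel measure acquires channels in which up to three
particles are bound, and we determine exactly when the spectrum is purely
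absolutely continuous. With two boundaries and at least three particles, the
polynomial solutions of an eight-parameter Baxter equation label an orthogonal
eigenbasis, whose norms are given by a determinant of Gaudin type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Ruijsenaars' open difference Toda chain \cite{Rui} is diagonalized on the
lattice by $q$-Whittaker functions \cite{GLO}, and it admits integrable
perturbations at its ends \cite{Sur,D95}. Van Diejen and Emsiz
\cite[Thm.~1]{DE15} solved the chain with one boundary interaction of
Askey-Wilson type in terms of the Macdonald-Koornwinder polynomials \cite{Koo}
at $t=0$. They took $0<q<1$ and four boundary parameters in
$(-1,1)\setminus\{0\}$ subject to sign conditions, and found a purely
absolutely continuous spectrum. A second boundary confines the particles to a
finite lattice. By means of a correspondence with $q$-bosons \cite{DP,DEZ}, van
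Diejen \cite{D23} diagonalized this two-sided chain when each end carries only
two of the four parameters, again in $(-1,1)$. For the same model he recently
proved the orthogonality of the eigenbasis and a Gaudin-type norm formula
\cite{D26}.

Here we lift the restrictions on both the size and the number of the
parameters. For the one-sided chain we find all couplings for which the
Hamiltonian is self-adjoint, and give its spectral decomposition for each of
them (Theorem \ref{one:thm}). The spectrum is purely absolutely continuous if
and only if the number $n$ of particles exceeds the number of parameters
outside the closed unit disc. This always holds for $n\geq4$, whereas embedded
eigenvalues can occur for $n=2,3$. For the two-sided chain with $n\geq3$ we
keep all eight parameters, and prove completeness, orthogonality and a norm
formula for the Bethe Ansatz on the whole real self-adjoint range
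(Theorem \ref{two:thm}). In both cases $0<|q|<1$, and the only couplings left
aside are the zeros and poles of the hopping coefficients.

The one-sided result uses a contour deformation as in \cite{AW} and in
Stokman's work \cite{Sto}, which treats $0<t<1$ when no product of two
parameters lies in $[1,\infty)$. In the two-sided case the convex Morse
functions of \cite{DEZ,D23,D26} are not available on our range. We work instead
with the Baxter equation and obtain the norms from the Euler-Jacobi residue
formula. Deducing reality and simplicity of solutions from self-adjointness,
and comparing norms with residues, are ideas known from the Gaudin model
\cite{MTV,Var}.

Section \ref{sec2} introduces the Hamiltonian. The wave functions of the
one-sided chain are constructed in Section \ref{sec3} and used for the
diagonalization in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6}
provide the wave functions and the Baxter equation of the two-sided chain,
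which is diagonalized in Section \ref{sec7}. Section \ref{sec8} puts the norms
in Gaudin's form. The facts that we need about Hall-Littlewood polynomials are
stated in an appendix.

\section{Difference Toda chain with boundary interactions of Askey-Wilson type}
\label{sec2}
The particle positions range over
\[
\Lambda=\Lambda^{(n,m)}:=\{\lambda\in\mathbb Z^n\mid
m\geq\lambda_1\geq\cdots\geq\lambda_n\geq0\}.
\]
Either $m=\infty$ and $n\geq2$ (the \emph{one-sided} chain), or
$1\leq m<\infty$ and $n\geq3$ (the \emph{two-sided} chain). We put
$\lambda_0:=m$, $\lambda_{n+1}:=0$, $|\lambda|:=\lambda_1+\cdots+\lambda_n$ and
$\lambda^*_j:=m-\lambda_{n+1-j}$. We write $\mu\leq\lambda$ if
$\mu_1+\cdots+\mu_k\leq\lambda_1+\cdots+\lambda_k$ for all $k$. As usual
$(z)_k:=\prod_{0\leq l<k}(1-zq^l)$ and
$(z_1,\dots,z_p)_k:=(z_1)_k\cdots(z_p)_k$.

The two ends carry parameters $a=(a_0,\dots,a_3)$ and $b=(b_0,\dots,b_3)$. Let
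\begin{gather*}
\alpha(z):=\prod_r(1-a_rz)=1-\sigma_1z+\sigma_2z^2-\sigma_3z^3+\sigma_4z^4,
\qquad \beta(z):=\prod_r(1-b_rz),\\
h_a(k):=\frac{(\sigma_4q^{k-1})_k}{\prod_{r<s}(a_ra_s)_k},\qquad
\mathcal N_a(\lambda):=h_a(\lambda_n)\,
(\sigma_4q^{2\lambda_n})_{\lambda_{n-1}-\lambda_n}.
\end{gather*}
The boundary interaction consists of the factors
\begin{gather*}
w^+_{a,n}(\lambda):=\frac{h_a(\lambda_n)}{h_a(\lambda_n+1)},\qquad
w^-_{a,n-1}(\lambda):=1-\sigma_4q^{\lambda_{n-1}+\lambda_n-1},\\
w^-_{a,n}(\lambda):=\frac{1-\sigma_4q^{\lambda_{n-1}+\lambda_n-1}}
{(1-\sigma_4q^{2\lambda_n-2})(1-\sigma_4q^{2\lambda_n-1})},
\end{gather*}
with $w^\pm_{a,j}:=1$ in all other cases, and of the potential
\begin{equation}\label{u}
u_a(\lambda):=\sum_{\tau=\pm\sqrt{\sigma_4}}
\frac{(\tau\sigma_1-\sigma_3)(1-\tau/q)(1-\tau X)\,Y}
{2\tau(1-\tau Y/q)(1-\tau Y)},\qquad X=q^{\lambda_{n-1}},\ Y=q^{\lambda_n}.
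\end{equation}
These expressions are read as rational functions of $q,\sigma_1,\dots,\sigma_4$.
A subscript $b$ means that $a$ is replaced by $b$. The Hamiltonian is
\begin{multline}\label{H}
(Hf)(\lambda):=\bigl(u_a(\lambda)+u_b(\lambda^*)\bigr)f(\lambda)\\
+\sum_{j:\,\lambda+e_j\in\Lambda}v_j^+(\lambda)f(\lambda+e_j)
+\sum_{j:\,\lambda-e_j\in\Lambda}v_j^-(\lambda)f(\lambda-e_j),
\end{multline}
where $e_1,\dots,e_n$ are the unit vectors and
\begin{align*}
v_j^+(\lambda)&:=(1-q^{\lambda_{j-1}-\lambda_j})\,
w^+_{a,j}(\lambda)\,w^-_{b,n+1-j}(\lambda^*),\\
v_j^-(\lambda)&:=(1-q^{\lambda_j-\lambda_{j+1}})\,
w^-_{a,j}(\lambda)\,w^+_{b,n+1-j}(\lambda^*).
\end{align*}
It comes with the weights and the bilinear form
\begin{equation}\label{Delta}
\Delta_\lambda^{-1}:=\mathcal N_a(\lambda)\,\mathcal N_b(\lambda^*)
\prod_{j=0}^n(q)_{\lambda_j-\lambda_{j+1}},\qquad
(f,g)_\Delta:=\sum_{\lambda\in\Lambda}f(\lambda)g(\lambda)\Delta_\lambda .
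\end{equation}
For $m=\infty$, all terms and factors involving $b$ or $\lambda_0$ are omitted.
Then $H$ is the Hamiltonian of \cite[Sec.~4]{DE15} with $\hat t_r=a_r$, after
the lattice functions used there are divided by
$\prod_{1\leq r<s\leq3}(a_ra_s)_{\lambda_n}$. (To compare the potentials, put
$\tau=\epsilon t_0q^{1/2}$ and use the first identity in \eqref{tau}.)

We call complex parameters \emph{regular} if $0<|q|<1$,
\[
\sigma_4q^k\neq1\quad(0\leq k\leq 2m-2),\qquad
a_ra_sq^k\neq1\quad(r<s,\ 0\leq k<m),
\]
and likewise for $b$ when $m<\infty$. For regular parameters the potentials are
finite, and the weights and hopping coefficients are finite and nonzero. From
$\mathcal N_a(\lambda+e_j)w^+_{a,j}(\lambda)
=\mathcal N_a(\lambda)w^-_{a,j}(\lambda+e_j)$ we get
\begin{equation}\label{balance}
\Delta_\lambda v_j^+(\lambda)=\Delta_{\lambda+e_j}v_j^-(\lambda+e_j),
\end{equation}
so $H$ is symmetric for $(\cdot,\cdot)_\Delta$. Regular parameters are called
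\emph{admissible} if $q$ and the coefficients of $\alpha,\beta$ are real and
all $\Delta_\lambda$ have the same sign. Relation \eqref{balance} determines
the weights up to a constant. For real regular couplings, admissibility
therefore says precisely that some positive weight makes $H$ symmetric. In the
one-sided case even the reality is forced.

\begin{proposition}[Parameter Domain]\label{domain:prp}
Let $m=\infty$, let $q$ be real, and let $a\in\mathbb C^4$ be regular. The
following are equivalent: (i) $H$ is Hermitian on finitely supported functions
for some positive weight; (ii) $\alpha$ has real coefficients and
\begin{equation}\label{adm}
\sigma_4q^k<1,\qquad\prod_{r<s}(1-a_ra_sq^k)>0\qquad(k=0,1,2,\dots);
\end{equation}
(iii) the parameters are admissible.
\end{proposition}

\begin{proof}
Clearly (ii) implies (iii) and (iii) implies (i). If (i) holds, then $u_a$ is
real and $v_j^+(\lambda)v_j^-(\lambda+e_j)>0$. Taking $j=n-1$ and then $j=n$
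gives \eqref{adm}. At $\lambda_n=0$ one has
$u_a=\sigma_1+(1-X)(\sigma_1\sigma_4-\sigma_3)/(1-\sigma_4)$, so $\sigma_1$ and
$\sigma_3$ are real. Finally, $\sigma_2$ is real because
\[
\prod_{r<s}(1-a_ra_s)=(1-\sigma_4)^2(1+\sigma_4-\sigma_2)
+(\sigma_1-\sigma_3)(\sigma_3-\sigma_1\sigma_4).\qedhere
\]
\end{proof}

\section{Deformed hyperoctahedral $q$-Whittaker functions}\label{sec3}
In this section and the next, $m=\infty$.

\begin{lemma}\label{outside:lem}
Let the parameters be admissible. (i) Every $a_r$ with $|a_r|\geq1$ is real,
and there are at most three of them. (ii) If $r\neq s$ and $|a_r|,|a_s|>1$,
then $a_r/a_s\notin q^{\mathbb Z}$.
\end{lemma}

\begin{proof}
Put $\chi(z):=(1-a_2z)(1-a_3z)$.

(i) Suppose that $a_1=\bar a_0\notin\mathbb R$ and $|a_0|\geq1$. By \eqref{adm},
$(1-a_0a_1)(1-a_2a_3)|\chi(a_0)|^2>0$. Hence $a_0a_1>1$ and $a_2a_3>1$, which
contradicts $\sigma_4<1$. If all four parameters have modulus at least $1$,
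then $\sigma_4<1$ forces exactly three of them to share a sign. This gives
$\prod_{r<s}(1-a_ra_s)\leq0$.

(ii) Suppose that $a_1=pa_0$ with $p=q^j$, $j\geq0$, and $|a_1|>1$. Changing
all signs if necessary, we may assume $a_1>1$. Since
$a_1^2a_2a_3q^k=\sigma_4q^{j+k}<1$, we have $a_2a_3q^k<1$ for $k\geq0$. So
\eqref{adm} at $k=ij$ yields
\[
(1-a_1^2p^{i-1})\,\chi(a_0p^i)\,\chi(a_0p^{i+1})>0\qquad(i=0,1,2).
\]
If $p>0$, the first factor is negative for $i=0,1$. Then $p\neq1$, and $\chi$
changes sign on $(a_1,a_0)$ and on $(pa_1,a_1)$. If $p<0$, the first factor is
negative only for $i=1$. Then $\chi$ changes sign on $(a_0,pa_1)$ and on
$(p^2a_1,a_1)$. In both cases one zero of $\chi$ lies strictly between $0$ and
$a_0$, and the other strictly between $0$ and $a_1$. Thus $\sigma_4>1$, a
contradiction.
\end{proof}

Let $Z_r:=\{a_rq^k\mid k\geq0,\ |a_rq^k|>1\}$. For admissible parameters these
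four finite sets are real and pairwise disjoint. For $\zeta=a_rq^k\in Z_r$ put
\[
\varpi(z):=\frac{(z^2,z^{-2})_\infty}{\prod_s(a_sz,a_s/z)_\infty},\qquad
\varpi_\zeta:=\frac{(\zeta^{-2})_\infty}
{(q)_\infty\,(q^{-k},a_r\zeta)_k\prod_{s\neq r}(a_s\zeta,a_s/\zeta)_\infty}.
\]
By Lemma \ref{outside:lem} and regularity, $\varpi_\zeta$ is real, finite and
nonzero. Define a real measure $\omega$ on $\mathbb R$ by
\[
\int f\,d\omega:=\frac1{2\pi}\int_0^\pi f(2\cos\xi)\varpi(e^{i\xi})\,d\xi
+\sum_r\sum_{\zeta\in Z_r}\varpi_\zeta\,f(\zeta+\zeta^{-1}).
\]
In the variables $x_j=z_j+z_j^{-1}$, our Plancherel measure is
\begin{equation}\label{plancherel}
d\hat\Delta(x):=\frac{(q)_\infty^n\prod_{r<s}(a_ra_s)_\infty}{n!}
\prod_{j<k}K(x_j,x_k)\prod_{j=1}^nd\omega(x_j),
\end{equation}
where $K(x_j,x_k):=(z_jz_k,z_j/z_k,z_k/z_j,1/(z_jz_k))_\infty$ is entire in
$x_j$ and $x_k$. Let $M_\lambda(x)$ be the sum of the distinct monomials
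obtained from $z^\lambda$ by permuting and inverting the variables. We define
symmetric polynomials $p_\lambda$ and wave functions $\psi_x$ recursively by
\begin{equation}\label{GS}
p_\lambda:=M_\lambda-\sum_{\mu<\lambda}h_a(\mu_n)^2\Delta_\mu
\Bigl(\int M_\lambda p_\mu\,d\hat\Delta\Bigr)p_\mu,\qquad
\psi_x(\lambda):=h_a(\lambda_n)p_\lambda(x).
\end{equation}

\begin{proposition}[Wave Functions]\label{wave:prp}
For all admissible parameters,
\begin{equation}\label{wave}
H\psi_x=(x_1+\cdots+x_n)\psi_x,\qquad
\int\psi_x(\lambda)\psi_x(\mu)\,d\hat\Delta(x)
=\delta_{\lambda,\mu}\Delta_\lambda^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
For $(q,a)\in(0,1)^5$ the $p_\lambda$ are the Macdonald-Koornwinder polynomials
at $t=0$, and \eqref{wave} is proved in \cite[Sec.~4]{DE15}.\footnote{The
constant in \eqref{plancherel} is the $t\to0$ limit of the one in
\cite[App.~A]{DE15}. The exponent $n$ is missing in Section 4 of the preprint.}

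Let $\mathcal P'$ be the connected open set of regular complex $(q,a)$ with
$a_r^2q^k\neq1$ for all $r$ and all $k\geq0$. On $\mathcal P'$ the set
$\Sigma:=\{0\}\cup\{a_rq^k\mid 0\leq r\leq3,\ k\geq0\}$ is disjoint from
$\Sigma^{-1}$. Choose a cycle $\mathcal C$ with winding number $1$ on $\Sigma$
and $0$ on $\Sigma^{-1}$, and replace $\int f\,d\omega$ everywhere by
\begin{equation}\label{contour}
\frac1{4\pi i}\oint_{\mathcal C}f(z+z^{-1})\,\varpi(z)\frac{dz}z .
\end{equation}
The moments of $\hat\Delta$, and hence the coefficients of $p_\lambda$, then
become holomorphic on $\mathcal P'$. By the identity theorem, \eqref{wave}
holds on $\mathcal P'$ in this interpretation.

At an admissible point of $\mathcal P'$, Lemma \ref{outside:lem} shows that
$\Sigma$ avoids the unit circle and that each $\zeta\in Z_r$ is a simple pole
of $\varpi(z)/z$. The residue is $\varpi_\zeta$, and the residue at
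$\zeta^{-1}$ is $-\varpi_\zeta$. So \eqref{contour} equals $\int f\,d\omega$
for entire $f$. As $K$ is entire, we can apply this in each variable, and
\eqref{wave} follows.

Any other admissible point is a limit of admissible points of $\mathcal P'$:
move the $a_r$ with $|a_r|\geq1$ slightly along the real axis. It remains to
see that $\omega$ is weakly continuous under this limit. The denominator of
$\varpi_\zeta$ does not vanish for $|\zeta|\geq1$. Hence the masses converge,
and those with $\zeta\to\pm1$ tend to zero. By regularity, at most one of the
$a_rq^k$ tends to $1$ and at most one tends to $-1$. Since
$|1\mp\zeta z|^2\geq\zeta|1\mp z|^2$ for $\zeta>0$ and $|z|=1$, the factor
$|1-z^2|^2$ keeps $\varpi$ uniformly bounded on the unit circle. Dominated
convergence completes the proof.
\end{proof}

\section{Diagonalization of the one-sided chain}\label{sec4}
Let $d$ be the number of indices $r$ with $|a_r|>1$, so that $d\leq3$ by
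Lemma \ref{outside:lem}. A \emph{channel} is a set
$S\subset Z_0\cup\cdots\cup Z_3$ with $|S|\leq n$ that meets each $Z_r$ at most
once. Its binding energy is $E_S:=\sum_{\zeta\in S}(\zeta+\zeta^{-1})$.

\begin{theorem}[Diagonalization, One Boundary]\label{one:thm}
Let $m=\infty$ and $n\geq2$, and let the parameters be admissible.

(i) $\hat\Delta$ is a probability measure, and
$(\boldsymbol Ff)(x):=(f,\psi_x)_\Delta$ extends to a unitary map from
$\ell^2(\Lambda,\Delta)$ onto the symmetric functions in $L^2(\hat\Delta)$. The
Hamiltonian is bounded and self-adjoint, with
\[
H=\boldsymbol F^{-1}\circ(x_1+\cdots+x_n)\circ\boldsymbol F .
\]

(ii) The spectrum of $H$ is the union over all channels $S$ of the intervals
\[
\bigl[E_S-2(n-|S|),\ E_S+2(n-|S|)\bigr].
\]
There is no singular continuous spectrum. The eigenvalues, with multiplicity,
are the $E_S$ with $|S|=n$. Thus the spectrum is purely absolutely continuous
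if and only if $d<n$, which is always the case for $n\geq4$.
\end{theorem}

\begin{proof}
(i) The measure $\hat\Delta$ is real, symmetric and compactly supported. The
$p_\lambda$ form a basis of the real symmetric polynomials, so \eqref{wave}
gives $\int p^2d\hat\Delta\geq0$ for every such polynomial $p$. Approximating
$\sqrt g$ uniformly on the support, we get $\int g\,d\hat\Delta\geq0$ for all
continuous symmetric $g\geq0$. Hence $\hat\Delta$ is positive, and its mass is
$\Delta_0^{-1}=1$. The unitarity of $\boldsymbol F$ follows from \eqref{wave}
and the density of the polynomials. By \eqref{balance} and \eqref{wave}, we
have $\boldsymbol FHf=(x_1+\cdots+x_n)\boldsymbol Ff$ for finitely supported
$f$. This extends to all $f$, since the multiplier is bounded on the support.

(ii) Expand the product of the measures $\omega$ in \eqref{plancherel} into
continuous and discrete parts. The factor $K(x_j,x_k)$ vanishes if $z_j,z_k$
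belong to the same $Z_r$. It is nonzero if they belong to different sets $Z_r$,
by regularity and Lemma \ref{outside:lem}. It is also nonzero if
$x_j\in(-2,2)$ and $x_k\neq x_j$ is real. So $\hat\Delta$ is a sum of mutually
singular components, one for each channel $S$. Up to permutations, the
component of $S$ fixes $|S|$ coordinates at the points $\zeta+\zeta^{-1}$,
$\zeta\in S$, and has an almost everywhere positive density on $(-2,2)^{n-|S|}$
in the others. For $|S|<n$ its image under $x_1+\cdots+x_n$ is absolutely
continuous, with the stated interval as support. For $|S|=n$ it contributes one
eigenvector.
\end{proof}

The domain of \cite[Thm.~1]{DE15} lies inside the case $d=0$. The bound
$n\geq4$ is sharp. Indeed, $q=1/10$ and $a=(4,2,1/3,-2)$ satisfy \eqref{adm},
with $d=3$. For $n=3$ the eigenvalue $17/4$ is then embedded in the band
$[-6,6]$. For $n=2$ the eigenvalues are $0$, $7/4$ and $27/4$, and the first
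two are embedded.

\section{Bethe Ansatz wave functions}\label{sec5}
From now on $m<\infty$ and $n\geq3$, and the parameters are complex and regular
unless stated otherwise. Following \cite{DP,D23}, we pass to conjugate
partitions. To $\lambda\in\Lambda^{(n,m)}$ we attach the partition
$\nu=\nu(\lambda)\in\Lambda^{(m,n)}$ in which the part $l$ has multiplicity
\[
\mm_l(\nu)=\lambda_{n-l}-\lambda_{n+1-l}\qquad(0\leq l\leq n).
\]
Then $|\nu|=nm-|\lambda|$, and $\nu(\lambda^*)=\nu^*$ with
$\nu_j^*:=n-\nu_{m+1-j}$. The step $\lambda\to\lambda-e_{n-l}$ raises a part
$l$ by one, and the step $\lambda\to\lambda+e_{n+1-l}$ lowers a part $l$ by one.

Let $W_k$ be the group of permutations and inversions of $y_1,\dots,y_k$, and
let $\Sym_k[f](y):=\sum_{w\in W_k}f(wy)$. In any number of variables, put
\begin{equation}\label{C}
\begin{split}
C(y)&:=\prod_j\frac1{1-y_j^{-2}}\prod_{j<k}
\frac{(1-qy_j^{-1}y_k)(1-qy_j^{-1}y_k^{-1})}
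{(1-y_j^{-1}y_k)(1-y_j^{-1}y_k^{-1})},\\
C_a(y)&:=C(y)\prod_j\alpha(y_j^{-1}).
\end{split}
\end{equation}
We call $y\in(\mathbb C^*)^m$ \emph{generic} if no factor in the numerators or
denominators of $C_a$ and $C_b$ vanishes on the orbit $W_my$. Our Bethe Ansatz
is
\begin{equation}\label{Phi}
\Phi_\nu:=\Sym_m[\phi_\nu],\qquad
\phi_\nu(y):=C(y)\,y^\nu\prod_{j:\,\nu_j>0}\alpha(y_j^{-1})
\prod_{j:\,\nu_j=n}\frac1{\beta(y_j)} .
\end{equation}
Without the last product, $\Phi_\nu$ would be the Hall-Littlewood polynomial
$R_\nu(y;a)$ of Appendix \ref{appA}. With $L:=n+m+1$, the Bethe equations read
\begin{equation}\label{BAE}
B_j(y):=y_j^{2L}\,\frac{\alpha(y_j^{-1})\beta(y_j^{-1})}{\alpha(y_j)\beta(y_j)}
\prod_{k\neq j}\frac{(1-qy_j^{-1}y_k)(1-qy_j^{-1}y_k^{-1})}
{(1-qy_jy_k)(1-qy_jy_k^{-1})}=1
\end{equation}
for $j=1,\dots,m$. We write $\eta_j:=y_j+y_j^{-1}$ and
$[k]!:=(q)_k/(1-q)^k$.

Two observations allow us to treat the ends separately. First, split
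$\nu=(\pi,\mu)$, where $\mu$ consists of the last $k$ parts, and suppose that
these are smaller than $n$. The factors of $C$ that couple
$y'':=(y_{m-k+1},\dots,y_m)$ to the other variables are $W_k$-invariant in
$y''$. Summing first over this subgroup gives, for $W_k$-invariant $f$,
\begin{equation}\label{split}
\Sym_m\bigl[f(y'')\phi_{(\pi,\mu)}\bigr]
=\Sym_m\bigl[G_\pi(y)f(y'')R_\mu(y'';a)\bigr],
\end{equation}
with a function $G_\pi$ that does not depend on $\mu$ or $f$.

Second, let $\phi^*$ and $\Phi^*$ be given by \eqref{Phi} with $a$ and $b$
interchanged, and let $y^*:=(y_m^{-1},\dots,y_1^{-1})$. Then
$\phi_\nu(y)=\Gamma(y)\phi^*_{\nu^*}(y^*)$ for all $\nu$, where
\[
\Gamma(y):=\frac{C_a(y)}{C_b(y^*)}\prod_jy_j^n
=\pm\prod_jy_j^L\frac{\alpha(y_j^{-1})}{\beta(y_j)}
\prod_{j<k}\frac{1-qy_j^{-1}y_k^{-1}}{1-qy_jy_k}.
\]
This function is permutation invariant, and inverting $y_j$ divides it by
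$B_j$. The system \eqref{BAE} is $W_m$-invariant, so $\Gamma$ is constant on
the orbit of a generic solution. At such a solution we thus have, with
$f^*(y):=f(y^*)$,
\begin{equation}\label{reflect}
\Sym_m[f\phi_\nu]=\Gamma\,\Sym_m[f^*\phi^*_{\nu^*}],
\qquad\text{in particular}\quad\Phi_\nu=\Gamma\,\Phi^*_{\nu^*}.
\end{equation}

\begin{proposition}[Bethe Ansatz]\label{BA:prp}
If $y$ is a generic solution of \eqref{BAE}, then the function
$\psi(\lambda)=(-1)^{|\nu|}\Phi_\nu(y)/[m]!$, with $\nu=\nu(\lambda)$, satisfies
\[
H\psi=\Bigl(\sum_r(a_r+b_r)-(1-q)\sum_j\eta_j\Bigr)\psi .
\]
\end{proposition}

\begin{proof}
Write $(1-q)(\sum_j\eta_j)\Phi_\nu$ as
\[
(1-q)\Sym_m\Bigl[\phi_\nu\sum_{j:\,\nu_j\leq n-2}\eta_j\Bigr]
+(1-q)\Sym_m\Bigl[\phi_\nu\sum_{j:\,\nu_j\geq n-1}\eta_j\Bigr].
\]
In the first term, use \eqref{split} with $\mu$ formed by all parts at most
$n-2$, and apply the Pieri formula \eqref{pieri} to $R_\mu$. Since $n\geq3$,
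the partition $\mu$ contains all parts $0$ and $1$ of $\nu$. The partitions
produced by \eqref{pieri} have parts at most $n-1$, so \eqref{split} applies to
them with the same $\pi$. The result is $(\sum_ra_r-u_a(\lambda))\Phi_\nu$ plus
those hopping terms of \eqref{H} that move a part $l\leq n-2$. Here we use that
the factors $w_b^\pm$ equal $1$ for these moves.

In the second term, apply \eqref{reflect}, argue in the same way with the parts
$0$ and $1$ of $\nu^*$, and apply \eqref{reflect} again. This gives
$(\sum_rb_r-u_b(\lambda^*))\Phi_\nu$ plus the hopping terms that move a part
$n-1$ or $n$, for which the factors $w_a^\pm$ equal $1$. Finally, the factor
$(-1)^{|\nu|}$ reverses the sign of every hopping term.
\end{proof}

The function $\Phi_\nu$ has poles, and solutions of the Bethe equations need
not stay generic as the parameters vary. We therefore express the wave function
through the coefficients of
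\begin{equation}\label{Q}
Q(x)=\prod_{j=1}^m(x-\eta_j)=x^m+c_1x^{m-1}+\cdots+c_m .
\end{equation}
Degrees in $c_1,\dots,c_m$ are always weighted by $\deg c_i=i$.

\begin{proposition}[Polynomial Form]\label{poly:prp}
There are polynomials $\psi_Q(\lambda)$ in $c_1,\dots,c_m$, for
$\lambda\in\Lambda$, with the following properties.

(i) Their coefficients are rational functions over $\mathbb Q$ of $q$ and the
coefficients of $\alpha,\beta$, without poles at regular parameters.

(ii) At a generic solution of \eqref{BAE},
$\psi_Q(\lambda)=(-1)^{|\nu|}\Phi_\nu(y)/[m]!$.

(iii) One has $\psi_Q(m^n)=1$ and $\deg\psi_Q(\lambda)\leq nm-|\lambda|$. The
part of degree $nm$ of $\psi_Q(0)$ is $h_b(m)c_m^n$.
\end{proposition}

\begin{proof}
For $k\leq m$ and $\mu\in\Lambda^{(k,2)}$, let
$\tilde R_\mu:=\Sym_k[C_b(y)y^\mu]$. This is an anti-invariant Laurent
polynomial divided by the Weyl denominator, so it is an invariant Laurent
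polynomial. Each summand is $O(y_j^2)$ as $y_j\to\infty$ and $O(y_j^{-2})$ as
$y_j\to0$. By the triangularity \eqref{triangular},
\begin{equation}\label{expand}
\tilde R_\mu=\sum_{\kappa\in\Lambda^{(k,2)}}\gamma_{\mu\kappa}R_\kappa(y;b),
\end{equation}
with coefficients as in (i). We claim that $\gamma_{\mu\kappa}=0$ unless
$\kappa\geq\mu$, and that $\gamma_{\mu\mu}=1/h_b(\mm_0(\mu))$.

It suffices to check this for $q,b_r\in(0,1)$, using the inner product
\eqref{HLortho} with $b$ in place of $a$. The number
$\langle\tilde R_\mu,R_\kappa\rangle$ is the constant term of
$y^\mu R_\kappa(y;b)/C_b(y^{-1})$. Here $1/C_b(y^{-1})$ is a power series, with
constant term $1$, in the $y_j$ and the $y_i/y_j$ with $i<j$. So the number
vanishes unless $\kappa\geq\mu$, and for $\kappa=\mu$ it equals the leading
coefficient $\ell_\mu$. Dividing by the norm in \eqref{HLortho} proves the
claim.

At a generic solution of \eqref{BAE}, we get from \eqref{reflect} that
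\[
R_\nu(y;a)=\Sym_m\Bigl[\phi_\nu\prod_{j:\,\nu_j=n}\beta(y_j)\Bigr]
=\Gamma\,\Sym_m\Bigl[\phi^*_{\nu^*}\prod_{j:\,\nu^*_j=0}\beta(y_j^{-1})\Bigr].
\]
Split $\nu^*=(\pi,\mu)$, with $\mu$ formed by all parts at most $2$; these are
smaller than $n$. The sum over $W_k$ now produces $\tilde R_\mu(y'')$. By
\eqref{expand}, \eqref{split} and \eqref{reflect},
\begin{equation}\label{system}
R_\nu(y;a)=\sum_{\kappa\in\Lambda^{(k,2)},\ \kappa\geq\mu}
\gamma_{\mu\kappa}\,\Phi_{(\pi,\kappa)^*}(y).
\end{equation}
This linear system is triangular, with diagonal entries $1/h_b(\mm_n(\nu))$,
and its matrix does not depend on $y$. Solving it expresses $\Phi_\nu$ as
$h_b(\mm_n(\nu))R_\nu(y;a)$ plus a combination of the $R_\rho(y;a)$ with
$\rho\in\Lambda^{(m,n)}$ and $\rho^*>\nu^*$. We define $\psi_Q(\lambda)$, for
arbitrary $y$, as $(-1)^{|\nu|}/[m]!$ times this expression. Then (i) and (ii)
hold. For (iii), note that $R_\rho$ is a symmetric polynomial of degree
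$|\rho|\leq|\nu|$ in the $\eta_j$, that $R_0=[m]!$, and that the top-degree
part of $R_{(n^m)}$ is $[m]!\,(\eta_1\cdots\eta_m)^n=(-1)^{nm}[m]!\,c_m^n$.
\end{proof}

\section{Baxter equation}\label{sec6}
For a polynomial $P(x)$ write $P[z]:=P(z+z^{-1})$, and define
\begin{gather*}
(DP)[z]:=A(z)\bigl(P[qz]-P[z]\bigr)+A(z^{-1})\bigl(P[z/q]-P[z]\bigr),\\
A(z):=\frac{z^{-n}\alpha(z)\beta(z)}{(1-z^2)(1-qz^2)}.
\end{gather*}
The poles at $z^2=q^{\pm1}$ are cancelled by the differences, and those at
$z^2=1$ cancel by symmetry. So $DP$ is a polynomial. For $z\to0$ we have
$A(z)\sim z^{-n}$ and $A(z^{-1})=O(z^{n-4})$. Since $n\geq3$, this gives
\begin{equation}\label{lead}
Dx^k=(q^{-k}-1)x^{k+n}+\text{terms of lower degree}.
\end{equation}
The \emph{Baxter equation} for a monic polynomial $Q$ of degree $m$ is
\begin{equation}\label{TQ}
DQ=t_QQ\qquad\text{for some polynomial }t_Q .
\end{equation}
For generic $y$ it is equivalent to \eqref{BAE}, because
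\begin{equation}\label{DQ}
\begin{split}
(DQ)(\eta_j)&=A_j(y)\bigl(1-B_j(y)\bigr),\\
A_j(y)&:=\frac{(1-q)\alpha(y_j)\beta(y_j)}{q^my_j^{n+m}(1-y_j^2)}
\prod_{k\neq j}(1-qy_jy_k)(1-qy_jy_k^{-1}).
\end{split}
\end{equation}
Let $\sum_{i=1}^mf_i(c)x^{m-i}$ be the remainder of $DQ$ modulo $Q$. Then
\eqref{TQ} is the system $f_1=\cdots=f_m=0$. At a solution, its Jacobian
$\det(\partial f_i/\partial c_k)$ equals
\begin{equation}\label{J}
J(Q)=\det\bigl(P\mapsto(DP-t_QP)\bmod Q\bigr),
\end{equation}
where $P$ ranges over the polynomials of degree less than $m$. We put
$N:=\binom{n+m}m=|\Lambda|$.

\begin{lemma}\label{residue:lem}
The Baxter equation has $N$ solutions, counted with multiplicity, and they
depend continuously on the parameters as a multiset. Suppose that they are
simple. If $g$ is a polynomial in $c_1,\dots,c_m$ of degree at most $nm$, whose
part of degree $nm$ is $g_0c_m^n$ with $g_0\in\mathbb C$, then
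\begin{equation}\label{EJ}
\sum_Q\frac{g(Q)}{J(Q)}=g_0\,\frac{(-1)^{(n+1)m}q^{m^2}}{(q)_m}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lead} we have $\deg f_i\leq n+i$, and the parts $\bar f_i$ of degree
$n+i$ are the coefficients of $x^nQ(x/q)$ modulo $Q$. They vanish
simultaneously only at $c=0$. Indeed, if $Q$ divides $x^nQ(x/q)$ and has a root
$\eta\neq0$, then all $\eta q^{-k}$, $k\geq0$, are roots. It follows that the
solutions of \eqref{TQ} are bounded, locally uniformly in the parameters. Hence
they are finite in number, and they vary continuously by the conservation of
multiplicities \cite[Ch.~5]{GH}.

The rescaled polynomials $s^{n+i}f_i(c_1/s,\dots,c_m/s^m)$ tend to $\bar f_i$
as $s\to0$, and all their common zeros tend to the origin. So the number of
solutions is the multiplicity of the quasihomogeneous map $\bar f$ at $0$,
which is $\prod_i(n+i)/i=N$ \cite[\S12]{AGV}. This rescaling multiplies the
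Jacobian by $s^{nm}$, and $s^{nm}g(c_1/s,\dots,c_m/s^m)\to g_0c_m^n$. The
continuity of Grothendieck residues \cite[Ch.~5]{GH} now gives the Euler-Jacobi
formula
\[
\sum_Q\frac{g(Q)}{J(Q)}
=g_0\Res_{c=0}\frac{c_m^n\,dc_1\cdots dc_m}{\bar f_1\cdots\bar f_m}.
\]

To evaluate the residue we may use any system with the same leading parts.
Choose $\theta_1,\dots,\theta_n\in\mathbb C^*$ distinct modulo $q^{\mathbb Z}$,
put $\Theta:=\prod_i(x-\theta_i)$, and replace $DP$ by
$\Theta(x)(P(x/q)-P(x))$. The new system has the $N$ distinct solutions
\[
Q=x^{k_0}\prod_{i=1}^n\prod_{0\leq l<k_i}(x-\theta_iq^l),\qquad
k_0+\cdots+k_n=m .
\]
So these are all its solutions, and they are simple. The polynomial
$g=\prod_iQ(\theta_i)$ has leading part $c_m^n$ and vanishes at every solution
except $Q=x^m$. There $g=\prod_i\theta_i^m$, and the map in \eqref{J} is
triangular, with
\[
J=\Theta(0)^m\prod_{k=0}^{m-1}(q^{-k}-q^{-m})
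=(-1)^{(n+1)m}q^{-m^2}(q)_m\prod_i\theta_i^m .\qedhere
\]
\end{proof}

\begin{lemma}\label{generic:lem}
On a nonempty open set $U$ of regular complex parameters, the Bethe equations
have $N$ generic solutions with pairwise distinct values of $\sum_j\eta_j$.
\end{lemma}

\begin{proof}
At $(q,a,b)=0$ the equations read $y_j^{2L}=1$. They have the $N$ generic
solutions $y_j=e^{i\pi k_j/L}$, with integers $L>k_1>\cdots>k_m>0$. By the
implicit function theorem these extend holomorphically to a neighborhood of the
origin in $\mathbb C^9$. It suffices to show that the germ of $\sum_j\eta_j$
determines $k_1,\dots,k_m$.

Let only $a_0$ be nonzero. The equations then decouple into
$y^{2L}=(1-a_0y)/(1-a_0/y)$. The solution that starts at the root of unity
$\varepsilon$ is $y=\varepsilon\,G(a_0\varepsilon,a_0/\varepsilon)$, where the
germ $G(s,t)$ is defined by
\[
G^{2L}=\frac{1-sG}{1-t/G},\qquad G(0,0)=1 .
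\]
Note that $G(t,s)=1/G(s,t)$. The coefficient of $a_0^l$ in $y+y^{-1}$ is
therefore a polynomial of degree at most $l+1$ in
$\varepsilon+\varepsilon^{-1}$, the same for all $\varepsilon$. Its top
coefficient is the coefficient of $s^l$ in $G(s,0)$. By Lagrange inversion this
equals
\[
\frac{(-1)^l}{l+1}\binom{(l+1)/(2L)}{l},
\]
which is nonzero for $0\leq l<m$. So the germ of $\sum_j\eta_j$ determines the
first $m$ power sums of the $m$ numbers $2\cos(\pi k_j/L)$, and hence the
$k_j$.
\end{proof}

\section{Diagonalization of the two-sided chain}\label{sec7}
To a polynomial $Q$ as in \eqref{Q} we attach the energy
\[
E_Q:=\sum_r(a_r+b_r)+(1-q)c_1 .
\]

\begin{theorem}[Diagonalization, Two Boundaries]\label{two:thm}
Let $m<\infty$ and $n\geq3$, and let $(q,a,b)$ be admissible.

(i) The Baxter equation \eqref{TQ} has exactly $\binom{n+m}m$ distinct monic
solutions $Q$ of degree $m$. All of them have real coefficients.

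(ii) The corresponding functions $\psi_Q$ form an orthogonal basis of
$\ell^2(\Lambda,|\Delta|)$, and $H\psi_Q=E_Q\psi_Q$.

(iii) With $J(Q)$ as in \eqref{J}, one has
\begin{equation}\label{norm}
(\psi_Q,\psi_Q)_\Delta=\frac{(-1)^{(n+1)m}q^{m^2}}{(q)_m^2}\,J(Q)\,\psi_Q(0).
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal P\subset\mathbb C^9$ be the connected open set of regular
parameters. At any point of $\mathcal P$, list the solutions as
$Q_1,\dots,Q_N$, repeated according to multiplicity. We first show that
\begin{equation}\label{key}
H\psi_{Q_i}=E_{Q_i}\psi_{Q_i},\qquad
(\psi_{Q_i},\psi_{Q_k})_\Delta=0\quad(i\neq k).
\end{equation}
On the set $U$ of Lemma \ref{generic:lem}, the solutions found there exhaust
the list. The first relation then follows from Propositions \ref{BA:prp} and
\ref{poly:prp}. The second follows from \eqref{balance}, because the energies
are distinct.

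By Lemma \ref{residue:lem}, the solutions form an $N$-sheeted branched covering
of $\mathcal P$. The function $\prod_iJ(Q_i)$ is thus holomorphic on
$\mathcal P$, and it is nonzero on $U$. The complement $\mathcal P_0$ of its
zero set is connected and dense, and locally on $\mathcal P_0$ the $Q_i$ are
distinct holomorphic functions of the parameters. Analytic continuation along
paths from $U$ proves \eqref{key} on $\mathcal P_0$. By continuity it holds on
all of $\mathcal P$.

Now let the parameters be admissible. The complex conjugate $\bar Q_i$ is again
a solution, and $\psi_{\bar Q_i}=\overline{\psi_{Q_i}}$ by
Proposition \ref{poly:prp}(i). The weights have one sign and
$\psi_{Q_i}(m^n)=1$, so $(\psi_{Q_i},\psi_{\bar Q_i})_\Delta\neq0$. By
\eqref{key}, the equality $Q_k=\bar Q_i$ can therefore hold only for $k=i$.
Hence $Q_i$ is real and occurs only once in the list. This proves (i). Part
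(ii) follows from \eqref{key}, as $N=|\Lambda|$.

For (iii), expand the indicator function of $\lambda=0$ in this orthogonal
basis:
\[
\sum_Q\frac{\psi_Q(0)}{(\psi_Q,\psi_Q)_\Delta}\,\psi_Q(\lambda)
=\delta_{\lambda,0}\,\Delta_0^{-1}=\delta_{\lambda,0}\,h_b(m)(q)_m .
\]
On the other hand, \eqref{EJ} and Proposition \ref{poly:prp}(iii) give
\[
\sum_Q\frac1{J(Q)}\,\psi_Q(\lambda)
=\delta_{\lambda,0}\,h_b(m)\,\frac{(-1)^{(n+1)m}q^{m^2}}{(q)_m}.
\]
Comparing the coefficients of the basis vectors $\psi_Q$ yields \eqref{norm}.
\end{proof}

\begin{corollary}[Symmetry of the Spectrum]
For all regular complex parameters, $\det(E-H)=\prod_{i=1}^N(E-E_{Q_i})$. In
particular, the spectrum of $H$ is unchanged by any permutation of the eight
parameters $a_0,\dots,a_3,b_0,\dots,b_3$ that preserves regularity.
\end{corollary}

\begin{proof}
Both sides are holomorphic on $\mathcal P$, and they agree on $U$. The operator
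$D$ and the energy $E_Q$ depend on $a$ and $b$ only through the product
$\alpha\beta$.
\end{proof}

\section{Gaudin determinant and parameter reductions}\label{sec8}
Formula \eqref{norm} requires nothing of the roots of $Q$. When they are
generic, it takes a familiar form.

\begin{corollary}[Gaudin Formula]
Suppose that a solution $Q$ in Theorem \ref{two:thm} corresponds via \eqref{Q}
to a generic $y$. Then
\begin{equation}\label{gaudin}
(\psi_Q,\psi_Q)_\Delta=\frac{(1-q)^m}{(q)_m^2}\,C_a(y)C_a(y^{-1})
\det\Bigl(y_k\frac{\partial\log B_j}{\partial y_k}\Bigr)_{1\leq j,k\leq m}.
\end{equation}
\end{corollary}

\begin{proof}
The number $(DQ)(\eta_j)$ is the value at $\eta_j$ of the remainder
$\sum_if_ix^{m-i}$, which vanishes identically at a solution. Also,
$\partial Q/\partial\eta_k$ takes the value $-\delta_{j,k}Q'(\eta_j)$ at
$x=\eta_j$. The Jacobian of the functions $(DQ)(\eta_j)$ with respect to the
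$\eta_k$ is thus $J(Q)\prod_j(-Q'(\eta_j))$. Computing it instead from
\eqref{DQ}, we find that $J(Q)$ is the determinant in \eqref{gaudin} times
\[
\prod_j\frac{A_j(y)}{(y_j-y_j^{-1})Q'(\eta_j)}
=\frac{(q-1)^m}{q^{m^2}}\,\frac{C_a(y)C_a(y^{-1})}{\Gamma(y)}.
\]
By \eqref{reflect} we have $\Phi_{(n^m)}=\Gamma\,\Phi^*_0=[m]!\,\Gamma$, so
$\psi_Q(0)=(-1)^{nm}\Gamma(y)$. Now substitute in \eqref{norm}.
\end{proof}

For $a_2=a_3=b_2=b_3=0$, the operator $\sum_r(a_r+b_r)-H$ is conjugate, by a
diagonal matrix, to the Hamiltonian of \cite{D23}. If the remaining parameters
lie in $(-1,1)$, the $N$ Bethe roots of \cite{DEZ,D23} are generic, and they
exhaust the solutions of \eqref{TQ}. Theorem \ref{two:thm} and \eqref{gaudin}
then reduce to the eigenbasis of \cite[Thm.~4.3]{D23} and to the orthogonality
and norm formulas of \cite[Cor.~2.3]{D26}. Those results also cover $n=1,2$.
For the eight-parameter chain the two boundary interactions overlap when
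$n\leq2$, and we make no claim about that case.

\appendix

\section{Hyperoctahedral Hall-Littlewood polynomials}\label{appA}
For $\mu\in\Lambda^{(k,\infty)}$, with multiplicities $\mm_l=\mm_l(\mu)$, let
\[
R_\mu(y;a):=\Sym_k\Bigl[C(y)\,y^\mu\prod_{j:\,\mu_j>0}\alpha(y_j^{-1})\Bigr],
\qquad \ell_\mu:=(\sigma_4q^{2\mm_0})_{\mm_1}\prod_{l\geq0}[\mm_l]! .
\]
This is a Laurent polynomial in $y$ with coefficients in
$\mathbb Q[q,\sigma_1,\dots,\sigma_4]$. Note that $\ell_\mu\neq0$ for regular
parameters and $k\leq m$. Venkateswaran \cite{Ven} proved the following two
properties (see also \cite[Sec.~2]{DE13}). First,
\begin{equation}\label{triangular}
R_\mu=\ell_\mu M_\mu+\text{a combination of the $M_\kappa$ with $\kappa<\mu$}.
\end{equation}
Second, for $q,a_r\in(0,1)$ and the normalized Haar measure $dy$ on the unit
torus,
\begin{equation}\label{HLortho}
\langle R_\mu,R_\kappa\rangle:=\frac1{2^kk!}
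\int\frac{R_\mu(y;a)R_\kappa(y;a)}{C_a(y)C_a(y^{-1})}\,dy
=\delta_{\mu,\kappa}\,\ell_\mu\,h_a(\mm_0).
\end{equation}
In \cite{DE13} the factors $(1-y_j^{-2})^{-1}$ with $\mu_j=0$ are left out of
$C$. This only affects the normalization. By Macdonald's formula for Poincar\'e
series \cite{Mac}, the sum over $W_{\mm_0}$ is $[\mm_0]!$ with these factors
and $(-1)_{\mm_0}[\mm_0]!$ without them.

The eigenvalue equation of \cite[Sec.~3.3]{DE13}, whose wave function is
$R_\mu/h_a(\mm_0)$, amounts to the Pieri formula
\begin{multline}\label{pieri}
(1-q)(\eta_1+\cdots+\eta_k)R_\mu=(\sigma_1-u_a)R_\mu\\
+\sum_{l\geq0}(1-q^{\mm_l})\,w^-_{a,n-l}\,R_{\mu^{l+}}
+\sum_{l\geq1}(1-q^{\mm_l})\,w^+_{a,n+1-l}\,R_{\mu^{l-}} .
\end{multline}
Here $\mu^{l\pm}$ arises from $\mu$ by changing one part $l$ to $l\pm1$. The
functions $u_a$ and $w^\pm_{a,j}$ are evaluated at $\lambda_n=\mm_0$ and
$\lambda_{n-1}=\mm_0+\mm_1$. As a rational identity, \eqref{pieri} holds for
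all regular parameters when $k\leq m$.

Only the diagonal term requires comment. With $X=q^{\mm_0+\mm_1}$ and
$Y=q^{\mm_0}$, the coefficient given in \cite{DE13}, multiplied by $1-q$, is
\begin{multline*}
V=(Y-X)\Bigl(\frac{\sigma_4}{a_0}+a_0-a_0
\frac{(1-\sigma_4Y/q)\prod_{1\leq r<s\leq3}(1-a_ra_sY)}
{(1-\sigma_4Y^2)(1-\sigma_4Y^2/q)}\Bigr)\\
+(1-Y)\Bigl(a_0+\frac q{a_0Y}-\frac q{a_0Y}\,
\frac{(1-\sigma_4XY/q)\prod_{r=1}^3(1-a_0a_rY/q)}
{(1-\sigma_4Y^2/q^2)(1-\sigma_4Y^2/q)}\Bigr).
\end{multline*}
Regard $V$ as a rational function of $Y$, with $X$ fixed and generic
parameters. It is bounded at infinity and equals $\sigma_1$ at $Y=0$. The poles
of its two summands at $\sigma_4Y^2=q$ cancel. For $\tau^2=\sigma_4$ one has
\begin{equation}\label{tau}
\prod_{r=1}^3\Bigl(1-\frac{a_0a_r}\tau\Bigr)
=\frac{a_0(\sigma_3-\tau\sigma_1)}{\tau^2},\qquad
\prod_{1\leq r<s\leq3}\Bigl(1-\frac{a_ra_s}\tau\Bigr)
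=\frac{\tau\sigma_1-\sigma_3}{a_0\tau}.
\end{equation}
These identities show that $V$ and $-u_a$ have the same residues at the
remaining poles $Y=q/\tau$ and $Y=1/\tau$. Since $u_a$ vanishes at $Y=0$ and at
infinity, it follows that $V=\sigma_1-u_a$.

\end{document}
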